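\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\RE{\mathrm{Re}\,}
\newcommand\Ran{\mathrm{Ran}\,}
\newcommand\Ker{\mathrm{Ker}\,}
\newcommand\BM{\mathrm{d}_{\mathrm{BM}}}
\newcommand\ep{\varepsilon}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\begin{document}
\title[Left-inverse semigroups]{Not every left invertible semigroup has a left-inverse semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On $c_0$ and on $\ell^p$ with $1\leq p<\infty$, $p\neq 2$, we construct a bounded $C_0$-semigroup whose operators
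have uniformly bounded left inverses, although no choice of left inverses forms a semigroup.
Thus H. Zwart's question of whether the Louis--Wexler theorem extends to Banach spaces has a negative answer
even when all the ranges are complemented.
We also prove that a Banach space $E$ is isomorphic to a Hilbert space if and only if no closed subspace of $\ell^2(E)$
carries such an example.
\end{abstract}

\maketitle

\section{Introduction}
A left-inverse semigroup of a $C_0$-semigroup $\{S_t\}_{t\geq 0}$ on a Banach space $X$ is a semigroup
$\{L_t\}_{t\geq 0}$ of bounded operators on the same space with $L_tS_t=I$.
The basic example is given by the right and left shifts on the half-line.
In their work on exact controllability, J.-C. Louis and D. Wexler \cite{LW} proved (in dual form) that on a Hilbert space
a left-inverse semigroup exists as soon as each $S_t$ has a left inverse.
H. Zwart \cite{Z} found a short proof, and asked whether the theorem extends to Banach spaces (see \cite[Section 5]{BG}).

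Outside Hilbert spaces the hypothesis can be read in two ways, because an operator that is bounded below
has a bounded left inverse only when its range is complemented.
If only lower bounds are assumed, this already gives a negative answer.
B. H. Haak and P. C. Kunstmann \cite[Example 3.2]{HK} used an uncomplemented subspace to produce a semigroup of isometries
on a UMD space such that no $S_t$ with $t>0$ has a left inverse; see also the discussion in \cite[Section 5]{BG}.
In the positive direction, C. J. K. Batty and F. Geyer \cite[Proposition 5.3]{BG} showed that a semigroup with lower bounds
extends to a group on a larger Banach space, which can be taken reflexive or UMD when $X$ is so \cite{HK}.
These results do not tell us whether left inverses, when they exist, can be chosen to form a semigroup on $X$ itself.
To our knowledge this has remained open, even for $X=L^p[0,1]$.

We answer this question in the negative on every Banach space containing a complemented copy of $c_0$ or of $\ell^p$,
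$1\leq p<\infty$, $p\neq 2$ (Theorem \ref{main} and Corollary \ref{classical}).
The examples are isometric for an equivalent norm, their left inverses are uniformly bounded,
and their defect spaces are one-dimensional.
We also obtain a converse of the Louis--Wexler theorem: it holds on all closed subspaces of $\ell^2(E)$
only if $E$ is isomorphic to a Hilbert space (Theorem \ref{criterion}).

The proofs compare eigenvectors of the adjoint semigroup.
A left-inverse semigroup provides a single operator of norm $O(|w|)$ that translates their eigenvalue parameters by $w$.
We construct a direct summand of a shift in which $n$ eigenvectors behave like the unit vectors of $\ell^q$,
$1/p+1/q=1$, while their translates obey the estimates for $n$ characters in $L^q$ of the circle.
This is impossible if $n$ is a large enough power of $|w|$.
The summand is a decomposition space in the spirit of H. G. Feichtinger and P. Gr\"obner \cite{FG}.
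The device of obtaining left inverses from a reproducing formula with one-sided kernels is that of
V. S. Rychkov's extension operator \cite{R}.

\section{Preliminaries and notation}
All Banach spaces are complex, and $\inpr{\cdot}{\cdot}$ is the bilinear pairing between a space and its dual.
We write $\C_+$ for the open right half-plane.

\subsection{Left-inverse semigroups}

\begin{definition}
Let $\{S_t\}$ be a $C_0$-semigroup on a Banach space $X$.
We call it \textit{left invertible} if every $S_t$ has a bounded left inverse $V_t$, and
\textit{uniformly left invertible} if these can be chosen with $\sup_t(\|S_t\|+\|V_t\|)<\infty$.
A \textit{left-inverse semigroup} of $\{S_t\}$ is a family $\{L_t\}_{t\geq 0}$ of bounded operators on $X$ such that
$L_tS_t=I$ and $L_{s+t}=L_sL_t$ for all $s,t\geq 0$.
\end{definition}

\begin{lemma}\label{easy}
Let $\{S_t\}$ be a $C_0$-semigroup on $X$.
\begin{itemize}
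\item[$(1)$] Every left-inverse semigroup of $\{S_t\}$ is a $C_0$-semigroup.
\item[$(2)$] If $W$ is a Banach space and $\{S_t\oplus I\}$ has a left-inverse semigroup on $X\oplus W$,
then $\{S_t\}$ has one on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $L_0=I$, and $L_t=L_TS_{T-t}$ for $0\leq t\leq T$.

(2) A left inverse of $S_t\oplus I$ fixes $W$ pointwise, and so we can pass to the quotient by $W$.
\end{proof}

The Hilbert space result reads as follows (see also \cite[Theorem 7.3]{BG}).

\begin{theorem}[\cite{LW}, \cite{Z}]\label{LWZ}
Every left invertible $C_0$-semigroup on a Hilbert space has a left-inverse semigroup.
\end{theorem}

\begin{definition}
The \textit{defect space} of $\{S_t\}$ at $\lambda\in\C_+$ is
$$\cN_\lambda=\{\xi\in X^*;\; S_t^*\xi=e^{-\lambda t}\xi,\ \forall t\geq 0\}.$$
We say that $\{S_t\}$ has \textit{index one} if $\dim\cN_\lambda=1$ for all $\lambda\in\C_+$.
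\end{definition}

In terms of the generator $A$ of $\{S_t\}$, we have $\cN_\lambda=\Ker(\lambda I+A^*)$.

\subsection{Banach spaces}
The Banach--Mazur distance $\BM(E,F)$ is the infimum of $\|T\|\|T^{-1}\|$ over the isomorphisms $T:E\to F$.
We need two classical facts, due to A. Pe{\l}czy\'nski \cite{P} and J. T. Joichi \cite{J} respectively.

\begin{theorem}\label{facts}
\begin{itemize}
\item[$(1)$] An infinite dimensional complemented subspace of $\ell^p$, $1\leq p<\infty$, or of $c_0$,
is isomorphic to the whole space.
\item[$(2)$] If the finite dimensional subspaces of a Banach space $E$ are at uniformly bounded Banach--Mazur distance
from Hilbert spaces, then $E$ is isomorphic to a Hilbert space.
\end{itemize}
\end{theorem}

We also use Schur's test: a matrix with non-negative entries, whose row sums and column sums are at most $K$,
has norm at most $K$ on $c_0$ and on $\ell^p$ for $1\leq p\leq\infty$.

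\subsection{Partitions}
Let $\cM$ be the convolution algebra of finite complex measures on $[0,\infty)$, with the total variation norm.
It contains $L^1=L^1(0,\infty)$ as an ideal.
We identify $a\in\cM$ with its Laplace transform $a(z)$, $z\in\C_+$.
Thus products are pointwise, $|a(z)|\leq\|a\|$, and $e^{-tz}$ is the point mass at $t$.
The convolution of $a$ with a function $f$ on $(0,\infty)$ is denoted by $a*f$, and the Laplace transform of $f$ by $\hat f$.

\begin{definition}
A finite or countable family $\{c_\alpha\}$ in $\cM$ is a \textit{partition with bound $K$} if there exist
$g_\alpha\in\cM$ with $\|g_\alpha\|\leq K$ such that
\begin{equation}\label{unity}
\sum_\alpha g_\alpha(z)c_\alpha(z)^2=1,\quad \forall z\in\C_+,
\end{equation}
the series being absolutely convergent.
\end{definition}

\subsection{From partitions to semigroups}\label{ptos}
Let $\{c_\alpha\}$ be a partition contained in $L^1$, and fix $\{g_\alpha\}$ as in (\ref{unity}).
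Let $H\neq\{0\}$ be a Hilbert space, and for each $\alpha$ let $E_\alpha$ be $H$ with an equivalent norm $\|\cdot\|_\alpha$.
We assume that there are numbers $\theta_{\alpha\beta}=\theta_{\beta\alpha}\geq 1$ such that
$\|\cdot\|_\alpha\leq\theta_{\alpha\beta}\|\cdot\|_\beta$ and
\begin{equation}\label{schur}
\sup_\alpha\sum_\beta\theta_{\alpha\beta}\|c_\alpha c_\beta\|<\infty.
\end{equation}
The \textit{scalar case} is $E_\alpha=\C$ and $\theta_{\alpha\beta}=1$.

For $1\leq p<\infty$, let $Z$ be the $\ell^p$-sum of the spaces $Y_\alpha=L^p((0,\infty),E_\alpha)$.
We allow $p=\infty$ in the scalar case only.
Then $Y_\alpha$ is the space of continuous functions on $[0,\infty)$ vanishing at $0$ and at $\infty$,
and $Z$ is the $c_0$-sum of the $Y_\alpha$.
The right shift $\{S_t\}$ is a $C_0$-semigroup of isometries on each $Y_\alpha$, and hence on $Z$.
For $f=(f_\alpha)\in Z$, $\lambda\in\C_+$ and $v\in H^*$, we set
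$$(\Pi f)_\alpha=\sum_\beta(g_\alpha c_\alpha c_\beta)*f_\beta,\qquad
\ep^v_\lambda(f)=\sum_\alpha c_\alpha(\lambda)\inpr{\hat f_\alpha(\lambda)}{v}.$$

\begin{prop}\label{summand}
The map $\Pi$ is a bounded idempotent on $Z$ commuting with the shift.
The restriction of $\{S_t\}$ to $X=\Ran\Pi$ has the following properties.
\begin{itemize}
\item[$(1)$] It is uniformly left invertible.
\item[$(2)$] Each $\ep^v_\lambda$ belongs to $Z^*$ and satisfies $\ep^v_\lambda\circ\Pi=\ep^v_\lambda$.
The defect spaces are $\cN_\lambda=\{\ep^v_\lambda|_X;\; v\in H^*\}$.
\item[$(3)$] $X$ is isomorphic to a complemented subspace of the $\ell^p$-sum of the spaces $\ell^p(E_\alpha)$
if $p<\infty$, and of $c_0$ if $p=\infty$.
\end{itemize}
\end{prop}

\begin{proof}
The $(\alpha,\beta)$ entry of $\Pi$ maps $Y_\beta$ to $Y_\alpha$ with norm at most
$K\theta_{\alpha\beta}\|c_\alpha c_\beta\|$.
Hence $\Pi$ is bounded by Schur's test, and it commutes with the shift.
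The $(\alpha,\gamma)$ entry of $\Pi^2$ is convolution by
$\sum_\beta(g_\alpha c_\alpha c_\beta)(g_\beta c_\beta c_\gamma)$.
This series converges absolutely in $\cM$ by (\ref{schur}), and its sum is $g_\alpha c_\alpha c_\gamma$ by (\ref{unity}).
Thus $\Pi^2=\Pi$.

(1) Let $V_t$ act in each coordinate by $(V_tf)(x)=f(x+t)$ if $p<\infty$, and by
$(V_tf)(x)=f(x+t)-f(t)e^{-x}$ if $p=\infty$.
Then $\Pi V_t|_X$ is a left inverse of $S_t|_X$ of norm at most $2\|\Pi\|$.

(2) By (\ref{unity}) there is $\beta$ with $c_\beta(\lambda)\neq 0$, and then (\ref{schur}) gives
\begin{equation}\label{summable}
\sum_\alpha\theta_{\alpha\beta}|c_\alpha(\lambda)|<\infty.
\end{equation}
Therefore $\ep^v_\lambda$ is bounded.
The identity $\ep^v_\lambda\circ\Pi=\ep^v_\lambda$ on each $Y_\gamma$ follows from (\ref{unity}), and
$\ep^v_\lambda\circ S_t=e^{-\lambda t}\ep^v_\lambda$ holds by definition.

Conversely, let $\xi\in\cN_\lambda$, and put $\tilde\xi=\xi\circ\Pi\in Z^*$.
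For fixed $\alpha$ and $h\in H$, the values of $\tilde\xi$ on the functions $\phi h\in Y_\alpha$, $\phi\in C_c(0,\infty)$,
define a Radon measure $\nu$ on $(0,\infty)$.
The measure $e^{\lambda x}d\nu(x)$ is translation invariant, and so it is a multiple of the Lebesgue measure.
It follows that $\tilde\xi(f)=\inpr{\hat f(\lambda)}{v_\alpha}$ for $f\in Y_\alpha$, where
$\sup_\alpha\|v_\alpha\|_{E_\alpha^*}<\infty$.
By (\ref{summable}), the series $v=\sum_\alpha g_\alpha(\lambda)c_\alpha(\lambda)v_\alpha$ converges in $E_\beta^*$.
For $f\in Y_\gamma$ we get
$$\tilde\xi(f)=\tilde\xi(\Pi f)=c_\gamma(\lambda)\inpr{\hat f(\lambda)}{v},$$
and so $\tilde\xi=\ep^v_\lambda$.

(3) For $h>0$, let $D_h$ be averaging over the intervals $(lh,(l+1)h)$, $l=0,1,\dots$, if $p<\infty$,
and linear interpolation at the points $lh$ if $p=\infty$.
It is a contractive projection on $Y_\alpha$, whose range is isometric to $\ell^p(E_\alpha)$ or $c_0$.
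Moreover,
$$\|f-D_hf\|\leq 2\sup_{0\leq t\leq h}\|S_tf-f\|,\quad f\in Y_\alpha.$$
This is immediate for $p=\infty$.
For $p<\infty$, Jensen's inequality gives $\|f-D_hf\|^p\leq 2h^{-1}\int_0^h\|S_tf-f\|^pdt$.
Now for $f\in Z$,
$$\|(S_t-I)(\Pi f)_\alpha\|\leq\|f\|\sum_\beta\theta_{\alpha\beta}\|(e^{-tz}-1)g_\alpha c_\alpha c_\beta\|.$$
Since $c_\alpha\in L^1$, the last sum tends to $0$ as $t\to 0$ by dominated convergence.
Hence we can choose $h_\alpha>0$ so small that $D=\bigoplus_\alpha D_{h_\alpha}$ satisfies
$\|\Pi(I-D)\Pi\|\leq 1/2$.
Then $\Pi D|_X$ is invertible on $X$, so that the identity of $X$ factors through $\Ran D$.
\end{proof}

Norms of linear combinations $\xi$ of the functionals $\ep^v_\lambda$ may be computed in $Z^*$, because
$\xi\circ\Pi=\xi$ implies
\begin{equation}\label{restriction}
\|\xi|_X\|\leq\|\xi\|\leq\|\Pi\|\|\xi|_X\|.
\end{equation}

\section{Semigroups of index one}

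\subsection{Comparison of defect spaces}
The generator of a left-inverse semigroup is an extension of $-A$ \cite[Proposition 2.1]{BG}.
For pairs of semigroups on a Hilbert space, M. Izumi \cite[Section 3.2]{I} analyzed the gap between the two domains
by the Laplace transform.
We use the Laplace transform to compare the defect spaces with each other.
The formula for $J_{\mu,\lambda}$ below is familiar from the extension theory of symmetric operators
(see \cite[Chapter 14]{S}).

\begin{prop}\label{comparison}
Let $\{S_t\}$ be a contraction $C_0$-semigroup having a left-inverse semigroup.
Then there exist constants $\kappa,M\geq 1$ and isomorphisms $J_{\mu,\lambda}:\cN_\lambda\to\cN_\mu$, defined for
$\RE\lambda,\RE\mu\geq\kappa$, with the following properties.
\begin{itemize}
\item[$(1)$] $J_{\mu,\lambda}^{-1}=J_{\lambda,\mu}$ and $\|J_{\mu,\lambda}\|\leq 1+M|\mu-\lambda|$.
\item[$(2)$] If $\RE w\geq\kappa$, then for finitely many $\xi_l\in\cN_{\lambda_l}$ with $\RE\lambda_l\geq\kappa$,
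$$\Big\|\sum_lJ_{\lambda_l+w,\lambda_l}\xi_l\Big\|\leq(1+M|w|)\Big\|\sum_l\xi_l\Big\|.$$
\end{itemize}
\end{prop}

\begin{proof}
Let $\{L_t\}$ be a left-inverse semigroup.
By Lemma \ref{easy}, there are $\kappa,M\geq 1$ with $\|L_t\|\leq Me^{(\kappa-1)t}$.
For $\RE\mu\geq\kappa$, the resolvent of its generator is the strong integral
$R(\mu)=\int_0^\infty e^{-\mu t}L_tdt$, and $\|R(\mu)\|\leq M$.
We first define $J_{\mu,\lambda}$ on the whole of $X^*$ by
$$J_{\mu,\lambda}=I-(\mu-\lambda)R(\mu)^*.$$
It satisfies the norm estimate in (1), and the resolvent identity gives $J_{\lambda,\mu}J_{\mu,\lambda}=I$.

Since $L_tS_s=S_{s-t}$ for $t\leq s$ and $L_tS_s=L_{t-s}$ for $t\geq s$, we have
$$R(\mu)S_s=\int_0^se^{-\mu t}S_{s-t}dt+e^{-\mu s}R(\mu).$$
For $\xi\in\cN_\lambda$ this yields
$$(\mu-\lambda)S_s^*R(\mu)^*\xi=(e^{-\lambda s}-e^{-\mu s})\xi+e^{-\mu s}(\mu-\lambda)R(\mu)^*\xi,$$
that is, $S_s^*J_{\mu,\lambda}\xi=e^{-\mu s}J_{\mu,\lambda}\xi$.
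Thus $J_{\mu,\lambda}$ maps $\cN_\lambda$ into $\cN_\mu$, and (1) follows.

For (2), put
$$U=I-w\int_0^\infty e^{-wt}S_tL_tdt.$$
Then $\|U\|\leq 1+M|w|$, and for $\xi\in\cN_\lambda$ and $x\in X$,
$$\inpr{Ux}{\xi}=\inpr{x}{\xi}-w\int_0^\infty e^{-(\lambda+w)t}\inpr{L_tx}{\xi}dt=\inpr{x}{J_{\lambda+w,\lambda}\xi}.$$
Hence $\sum_lJ_{\lambda_l+w,\lambda_l}\xi_l=U^*\sum_l\xi_l$.
\end{proof}

\subsection{Dyadic partitions}
We fix an integer $N\geq 3$.
In this subsection and the next, $C$ stands for constants depending only on $N$,
and a \textit{bounded multiple} of $a\in\cM$ is an element $ga$ with $g\in\cM$ and $\|g\|\leq C$.

Let $\chi(z)$ be either $z$ or $1-e^{-\tau z}$ with $\tau>0$.
For $s>0$, set
$$\varphi_s=\frac{s}{s+\chi},\qquad\psi_s=1-\varphi_s.$$
Then $\varphi_s$ is a probability measure, exponential in the first case and geometric in the second.
Thus $\|\varphi_s\|=1$ and $\|\psi_s\|\leq 2$.
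We have $\chi\varphi_s=s\psi_s$ and $\varphi_s\psi_{s'}=(s/s')\varphi_{s'}\psi_s$, and therefore
\begin{equation}\label{decay}
\|\chi\varphi_s\|\leq 2s,\qquad\|\varphi_s\psi_{s'}\|\leq 2s/s'.
\end{equation}
Let $P$ be the polynomial with $P(0)=0$ and $P(1)=1$ whose derivative is a constant multiple of $u^{2N}(1-u)^{2N}$.

\begin{lemma}\label{multiple}
The elements $P(\varphi_{2s})$, $1-P(\varphi_s)$ and $P(\varphi_{2s})-P(\varphi_s)$ are bounded multiples of
$\varphi_s^{2N}$, $\psi_s^{2N}$ and $(\varphi_s\psi_s)^{2N}$ respectively.
\end{lemma}

\begin{proof}
We have $\varphi_{2s}=2\varphi_s(1+\varphi_s)^{-1}$, where $(1+\varphi_s)^{-1}=1-\varphi_{2s}/2$ has norm at most $3/2$.
The first two statements follow because $u^{2N}$ divides $P(u)$ and $(1-u)^{2N}$ divides $1-P(u)$.
The third follows because the polynomial
$$(1+u)^{4N+1}\Big(P\Big(\frac{2u}{1+u}\Big)-P(u)\Big)$$
vanishes to order at least $2N$ at both $0$ and $1$.
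\end{proof}

Taking $\chi(z)=z$, we define
$$a_0=\varphi_1^N,\qquad a_k=(\varphi_{2^k}\psi_{2^k})^N=\Big(\frac{2^{-k}z}{(1+2^{-k}z)^2}\Big)^N,\quad k\geq 1.$$

\begin{lemma}\label{dyadic}
The family $\{a_k\}_{k\geq 0}$ is a partition with bound $C$ contained in $L^1$.
It satisfies $\|a_ka_{k'}\|\leq C2^{-N|k-k'|}$, and $|a_k(z)|\leq(2^{-k}|z|)^N$ for $k\geq 1$.
\end{lemma}

\begin{proof}
We have $\varphi_s\in L^1$.
The first estimate follows from (\ref{decay}), and the second from $|1+2^{-k}z|\geq 1$.
Since $\varphi_s(z)\to 1$ as $s\to\infty$, we have pointwise
$$1=P(\varphi_2)+\sum_{k=1}^\infty\big(P(\varphi_{2^{k+1}})-P(\varphi_{2^k})\big),$$
and Lemma \ref{multiple} applies.
\end{proof}

\subsection{Periodic partitions}
Put $d=2^{N-2}$.
For $\tau>0$ and $j\geq 0$, we set
$$y=e^{-\tau z},\qquad y_j=e^{-\tau z/d^j},\qquad\zeta_j=e^{2\pi i/d^j}.$$
We use the discrete Fourier filters
$$\rho_{j,r}=\frac{1}{d^j}\sum_{l=0}^{d^j-1}(\zeta_j^ry_j)^l,\quad r\in\Z/d^j\Z.$$
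They have norm one, and $\rho_{0,0}=1$.

\begin{lemma}\label{filter}
\begin{itemize}
\item[$(1)$] $\sum_r\zeta_j^ry_j\rho_{j,r}^2=y$.
\item[$(2)$] Let $h\in\cM$ and $j\leq j'$.
Every row sum and every column sum of the matrix $(\|h\rho_{j,r}\rho_{j',r'}\|)_{r,r'}$ is at most
$$d^{j'-j}\big(\|h\|+(1+j'\log d)\|(1-y)h\|\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $n=d^j$ and $\zeta=\zeta_j$.

(1) The sum equals $n^{-2}\sum_{l,l'=0}^{n-1}\sum_r(\zeta^ry_j)^{l+l'+1}$.
Only the $n$ pairs with $l+l'+1=n$ contribute, and for each of them the sum over $r$ is $ny$.

(2) Assume first that $j=j'$.
From $n(1-\zeta^ry_j)\rho_{j,r}=1-y$ we obtain
$$n(\zeta^{r'}-\zeta^r)\rho_{j,r}\rho_{j,r'}=(1-y)(\zeta^{r'}\rho_{j,r'}-\zeta^r\rho_{j,r}).$$
If $r$ and $r'$ are at distance $l\geq 1$ in $\Z/n\Z$, then $n|\zeta^{r'}-\zeta^r|\geq 4l$, and so
$$\|h\rho_{j,r}\rho_{j,r'}\|\leq\frac{\|(1-y)h\|}{2l}.$$
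For fixed $r$, each $l$ occurs at most twice, and the diagonal entry is at most $\|h\|$.
This proves the statement for $j=j'$.
The general case follows from this one, because $\rho_{j,r}$ is the sum of the $d^{j'-j}$ elements
$\rho_{j',r''}$ with $r''\equiv r$ modulo $d^j$.
\end{proof}

Now we form $\varphi_s$ and $\psi_s$ with $\chi=1-y$.
For $m\geq 1$, set
$$b^m_0=(1-y)^N,\qquad b^m_j=(\varphi_{2^{-j}}\psi_{2^{-j}})^N\quad(0<j<m),\qquad b^m_m=\varphi_{2^{-m}}^N,$$
and consider the indexed family
$$\cF(\tau,m)=\{b^m_j\rho_{j,r};\; 0\leq j\leq m,\ r\in\Z/d^j\Z\}.$$
It has at most $2d^m$ members, each of norm at most $C$.
For two finite families in $\cM$, we write
$$[\cF,\cF']=\max_{c\in\cF}\sum_{c'\in\cF'}\|cc'\|.$$

\begin{lemma}\label{periodic}
The family $\cF(\tau,m)$ is a partition with bound $C$.
For all $\tau,\tau'>0$ and $m,m'\geq 1$,
$$[\cF(\tau,m),\cF(\tau,m')]\leq C(2d)^{|m-m'|},\qquad[\cF(\tau,m),\cF(\tau',m')]\leq Cd^{m'}.$$
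\end{lemma}

\begin{proof}
Lemma \ref{multiple} and the identity
$$P(\varphi_1)=\sum_{j=1}^{m-1}\big(P(\varphi_{2^{1-j}})-P(\varphi_{2^{-j}})\big)+P(\varphi_{2^{1-m}})$$
show that $P(\varphi_1)=\sum_{j=1}^mh_j(b^m_j)^2$ with $\|h_j\|\leq C$.
Let $G=\sum_{l=0}^{2N-1}(1-y)^l$, so that $yG=1-(1-y)^{2N}$.
Since $\psi_1=(1-y)\varphi_1$, the element
$$1-yGP(\varphi_1)=1-P(\varphi_1)+(1-y)^{2N}P(\varphi_1)$$
is a bounded multiple $h_0(b^m_0)^2$.
By Lemma \ref{filter} (1),
$$1=h_0(b^m_0)^2+\sum_{j=1}^m\sum_rGh_j\zeta_j^ry_j(b^m_j\rho_{j,r})^2,$$
which proves the first statement.

The last estimate follows by counting terms.
For the other one, let $j\leq j'$ and $h=b^m_jb^{m'}_{j'}$.
Put $\epsilon=2^{-N(j'-j)}$ if $j<m$, and $\epsilon=1$ if $j=m$.
We claim that
$$\|h\|\leq C\epsilon,\qquad\|(1-y)h\|\leq C2^{-j}\epsilon.$$
This is trivial for $j=j'=0$.
In the remaining cases it follows from (\ref{decay}), because $h$ is a bounded multiple of
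$$
\begin{cases}
((1-y)\varphi_{2^{-j'}})^N&\text{if }j=0<j',\\
\varphi_{2^{-j}}(\psi_{2^{-j}}\varphi_{2^{-j'}})^N&\text{if }0<j<m,\\
\varphi_{2^{-j}}&\text{if }j=m.
\end{cases}
$$
As $j'2^{-j}\leq 1+j'-j\leq 2^{j'-j}$, Lemma \ref{filter} (2) bounds the row and column sums of
$(\|h\rho_{j,r}\rho_{j',r'}\|)_{r,r'}$ by $C(2d)^{j'-j}\epsilon$.

If $j<m$, this bound is $C2^{-|j-j'|}$ because $2^N=4d$.
If $j=m$, it is $C(2d)^{|j-j'|}$, and in this case $|j-j'|\leq|m-m'|$.
The same conclusions hold for $j\geq j'$, with the two families interchanged.
Summing over $j'$, we get
$$[\cF(\tau,m),\cF(\tau,m')]\leq C\sum_{l=0}^\infty 2^{-l}+C\sum_{l=0}^{|m-m'|}(2d)^l\leq C(2d)^{|m-m'|}.\qedhere$$
\end{proof}

We attach one of these partitions to each $a_k$.
The depth $m$ will change by at most one at a time, and $\tau$ will change only at depth one.
Divide the non-negative integers into the blocks $(m-1)^2\leq k<m^2$, $m\geq 1$.
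For $k$ in the $m$-th block, set
$$m_k=m-|k-(m^2-m)|,\qquad\cF_k=\cF(2^{-m},m_k).$$
Along this block, $m_k$ takes the values $1,2,\dots,m,\dots,2,1$.
Let $\{c_\alpha\}$ be the family of all products $a_kc$ with $k\geq 0$ and $c\in\cF_k$.
For $m\geq N$ and $0\leq l<d^m$, we put
$$\eta_{m,l}=2\pi(2^{m^2-m}+2^ml),\qquad\eta'_{m,l}=\eta_{m,l}+2^m\pi.$$

\begin{prop}\label{glued}
The family $\{c_\alpha\}$ is a partition contained in $L^1$, and
\begin{equation}\label{overlap}
\sup_\alpha\sum_\beta\|c_\alpha c_\beta\|<\infty.
\end{equation}
For every $\sigma>0$ there exists $\delta>0$ with the following property.
For every $m\geq N$, there are distinct indices $\alpha_l$, $0\leq l<d^m$, and an index $\alpha_*$ such that
\begin{equation}\label{lower}
|c_{\alpha_l}(\sigma+i\eta_{m,l})|\geq\delta,\qquad|c_{\alpha_*}(\sigma+i\eta'_{m,l})|\geq\delta,
\qquad 0\leq l<d^m.
\end{equation}
\end{prop}

\begin{proof}
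Multiplying the identities (\ref{unity}) for $\{a_k\}$ and for the $\cF_k$, we obtain (\ref{unity}) for $\{c_\alpha\}$.
The convergence is absolute, since $\cF_k$ has at most $2d^{k+1}$ members and $|a_k(z)|\leq|z|^N(4d)^{-k}$ for $k\geq 1$.
Also $c_\alpha\in L^1$ because $a_k\in L^1$.

If $k$ and $k'$ lie in the same block, then $|m_k-m_{k'}|\leq|k-k'|$.
Otherwise $m_{k'}\leq|k-k'|$.
In both cases Lemma \ref{periodic} gives $[\cF_k,\cF_{k'}]\leq C(2d)^{|k-k'|}$.
Hence for $c_\alpha=a_kc$,
$$\sum_\beta\|c_\alpha c_\beta\|\leq\sum_{k'}\|a_ka_{k'}\|[\cF_k,\cF_{k'}]\leq C\sum_{k'}2^{-|k-k'|},$$
which proves (\ref{overlap}).

Let $m\geq N$, $k=m^2-m$ and $\tau=2^{-m}$, so that $\cF_k=\cF(\tau,m)$.
We choose
$$c_{\alpha_l}=a_kb^m_m\rho_{m,l},\qquad c_{\alpha_*}=a_kb^m_0.$$
The number $2^md^m=2^{m(N-1)}$ divides $2^k$.
In particular, all the points $z$ in (\ref{lower}) satisfy $2\pi\leq 2^{-k}|z|\leq\sigma+4\pi$,
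and so $|a_k(z)|$ has a positive lower bound depending only on $N$ and $\sigma$.
At $z=\sigma+i\eta_{m,l}$ we have $y=e^{-\tau\sigma}$ and $\zeta_m^ly_m=e^{-\tau\sigma/d^m}$.
Therefore
$$b^m_m(z)=\Big(\frac{\tau}{\tau+1-e^{-\tau\sigma}}\Big)^N\geq(1+\sigma)^{-N},\qquad\rho_{m,l}(z)\geq e^{-\sigma}.$$
At $z=\sigma+i\eta'_{m,l}$ we have $y=-e^{-\tau\sigma}$, and so $b^m_0(z)\geq 1$.
\end{proof}

\subsection{Non-existence}
Let $1\leq p\leq\infty$ and $1/p+1/q=1$.
We apply the scalar case of subsection \ref{ptos} to the partition in Proposition \ref{glued}.
This gives a space $X$ and a semigroup $\{S_t\}$ on it.
By Proposition \ref{summand}, the space $\cN_\lambda$ is spanned by $\ep_\lambda=\ep^1_\lambda|_X$,
which is not zero by (\ref{unity}) and (\ref{restriction}).

\begin{lemma}\label{norms}
For every $\sigma>0$ there exists $B\geq 1$ such that the following hold for all $m\geq N$ and all
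scalar sequences $u=(u_l)_{0\leq l<d^m}$.
\begin{itemize}
\item[$(1)$] $B^{-1}\|u\|_q\leq\|\sum_lu_l\ep_{\sigma+i\eta_{m,l}}\|\leq B\|u\|_q$.
\item[$(2)$] The norm of $\sum_lu_l\ep_{\sigma+i\eta'_{m,l}}$ is at most $B\|u\|_2$ if $q\leq 2$,
and at least $B^{-1}\|u\|_2$ if $q\geq 2$.
\item[$(3)$] $B^{-1}\leq\|\ep_{\sigma+i\eta'_{m,l}}\|\leq B$ for every $l$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda_l$ be either $\sigma+i\eta_{m,l}$ for all $l$, or $\sigma+i\eta'_{m,l}$ for all $l$.
The $\alpha$-th coordinate of $\sum_lu_l\ep^1_{\lambda_l}\in Z^*$ is integration against
$e^{-\lambda_0x}F_\alpha(2^mx)$, where
$$F_\alpha(x)=\sum_lu_lc_\alpha(\lambda_l)e^{-2\pi ilx}.$$
Let $T_\alpha=\|F_\alpha\|_{L^q(0,1)}$.
Splitting $(0,\infty)$ into intervals of length $2^{-m}$, we see that the $L^q(0,\infty)$ norm of
$e^{-\lambda_0x}F_\alpha(2^mx)$ is comparable to $T_\alpha$, with constants depending only on $\sigma$ and $q$.
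By (\ref{restriction}), the norm of $\sum_lu_l\ep_{\lambda_l}$ is thus comparable to $\|(T_\alpha)\|_q$,
uniformly in $m$ and $u$.
We have
\begin{equation}\label{trig}
\max_l|u_lc_\alpha(\lambda_l)|\leq T_\alpha\leq\sum_l|u_lc_\alpha(\lambda_l)|.
\end{equation}
Let $K$ be the supremum in (\ref{overlap}), and let $\delta$, $\alpha_l$ and $\alpha_*$ be as in (\ref{lower}).

(1) Since the $\alpha_l$ are distinct and $T_{\alpha_l}\geq\delta|u_l|$, we get the lower estimate.
Next, $\delta|c_\alpha(\lambda_l)|\leq\|c_\alpha c_{\alpha_l}\|$.
Hence the row and column sums of the matrix $(|c_\alpha(\lambda_l)|)_{\alpha,l}$ are at most $K/\delta$.
The upper estimate follows from (\ref{trig}) and Schur's test.

(2) Put $t_\alpha=\max_l|c_\alpha(\lambda_l)|$.
Then $\delta t_\alpha\leq\|c_\alpha c_{\alpha_*}\|$, and so $\sum_\alpha t_\alpha\leq K/\delta$.
By H\"older's inequality and Parseval's identity, we have $T_\alpha\leq t_\alpha\|u\|_2$ if $q\leq 2$,
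and $T_{\alpha_*}\geq\delta\|u\|_2$ if $q\geq 2$.

(3) If $u$ is a coordinate vector, then $T_{\alpha_*}\geq\delta$ and $T_\alpha\leq t_\alpha$ for every $q$.
\end{proof}

\begin{theorem}\label{main}
Let $W$ be $c_0$, or $\ell^p$ with $1\leq p<\infty$ and $p\neq 2$.
On a Banach space isomorphic to $W$, there exists a uniformly left invertible $C_0$-semigroup of isometries,
of index one, that has no left-inverse semigroup.
\end{theorem}

\begin{proof}
Put $p=\infty$ if $W=c_0$.
We choose $N$ so large that
\begin{equation}\label{choice}
d^{|1/2-1/q|}>4,
\end{equation}
and take $X$ and $\{S_t\}$ as above.
This semigroup is isometric, uniformly left invertible, and of index one.
The space $X$ is infinite dimensional because the $\ep_\lambda$ are linearly independent.
Hence it is isomorphic to $W$ by Proposition \ref{summand} (3) and Theorem \ref{facts} (1).

Suppose that there is a left-inverse semigroup, and let $\kappa$ be as in Proposition \ref{comparison}.
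We use Lemma \ref{norms} with $\sigma=\kappa$ and $\sigma=2\kappa$.
Below, $B_1,B_2,B_3$ are positive constants independent of $m$.
For $m\geq N$ and $0\leq l<n=d^m$, set
$$
\begin{array}{lll}
\lambda_l=\kappa+i\eta_{m,l},&w=\kappa+2^m\pi i&\text{if }q>2,\\[2pt]
\lambda_l=\kappa+i\eta'_{m,l},&w=\kappa-2^m\pi i&\text{if }q<2.
\end{array}
$$
Then $\lambda_l+w$ equals $2\kappa+i\eta'_{m,l}$ in the first case and $2\kappa+i\eta_{m,l}$ in the second.

Since the index is one, there are scalars $u_l$ with
$$J_{\lambda_l+w,\lambda_l}\ep_{\lambda_l}=u_l\ep_{\lambda_l+w}.$$
Proposition \ref{comparison} (1) gives $\|\ep_{\lambda_l}\|\leq(1+M|w|)|u_l|\|\ep_{\lambda_l+w}\|$.
By Lemma \ref{norms} (1) and (3), it follows that $|u_l|\geq B_12^{-m}$.
Now Lemma \ref{norms} (1), (2) and Proposition \ref{comparison} (2) yield, in both cases,
\begin{align*}
B_22^{-m}n^{\max\{1/2,1/q\}}&\leq\Big\|\sum_lu_l\ep_{\lambda_l+w}\Big\|\\
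&\leq(1+M|w|)\Big\|\sum_l\ep_{\lambda_l}\Big\|\leq B_32^mn^{\min\{1/2,1/q\}}.
\end{align*}
Thus $d^{m|1/2-1/q|}\leq 4^mB_3/B_2$ for all $m\geq N$, contrary to (\ref{choice}).
\end{proof}

\begin{cor}\label{classical}
Every Banach space containing a complemented copy of $c_0$ or of $\ell^p$, $1\leq p<\infty$, $p\neq 2$,
carries a uniformly left invertible $C_0$-semigroup of index one without a left-inverse semigroup.
This applies to $C[0,1]$ and, for these $p$, to the Schatten $p$-class on $\ell^2$ and to every
infinite dimensional $L^p$-space.
\end{cor}

\begin{proof}
Transfer the semigroup of Theorem \ref{main} to the complemented subspace, and extend it by the identity on a complement.
Elements of $\cN_\lambda$ vanish on the complement, so the index is unchanged.
Lemma \ref{easy} (2) completes the proof.
\end{proof}

\begin{remark}
On $L^\infty$ every $C_0$-semigroup has a bounded generator \cite{L}, and hence extends to a group.
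Thus the conclusion of Theorem \ref{LWZ} holds on $L^p[0,1]$ exactly for $p=2$ and $p=\infty$.
For $1<p<\infty$, $p\neq 2$, passing to adjoints gives $C_0$-semigroups on $L^p[0,1]$ that have
uniformly bounded right inverses but no right-inverse semigroup.
\end{remark}

\begin{remark}
On a smooth space, such as our $X$ for $1<p<\infty$, the left inverses in an isometric example cannot all be contractions.
Indeed, let $j(x)$ be the norming functional of a unit vector $x$.
A contractive left inverse $L_t$ of the isometry $S_t$ satisfies $L_t^*j(x)=j(S_tx)$, and so it is unique.
If it exists for every $t$, uniqueness forces $L_{s+t}=L_sL_t$.
\end{remark}

\section{Hilbert space criterion}
When the defect spaces are allowed to be infinite dimensional, the first part of Proposition \ref{comparison}
already gives an obstruction, since it limits the growth of the Banach--Mazur distance between them.

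\begin{theorem}\label{criterion}
For a Banach space $E$, the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $E$ is isomorphic to a Hilbert space.
\item[$(2)$] Every left invertible $C_0$-semigroup on a closed subspace of $\ell^2(E)$ has a left-inverse semigroup.
\item[$(3)$] Every uniformly left invertible $C_0$-semigroup on a closed subspace of $\ell^2(E)$ has a left-inverse semigroup.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{LWZ} shows that (1) implies (2), and (3) is a special case of (2).
We assume that (1) fails and construct a counterexample to (3).

By Theorem \ref{facts} (2), there are finite dimensional subspaces $F_n\subset E$ whose Banach--Mazur distances $\Delta_n$
from Hilbert spaces tend to infinity.
Choose Hilbert norms $|\cdot|_n$ on $F_n$ with $\|x\|\leq|x|_n\leq\Delta_n\|x\|$.
Let $(H,|\cdot|)$ be the Hilbert direct sum of the spaces $(F_n,|\cdot|_n)$.
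For $k\geq 0$, let $E_k$ be $H$ with the equivalent norm
$$\|x\|_k=\Big(\sum_n\|x_n\|^2+8^{-2k}|x|^2\Big)^{1/2},\quad x=(x_n)\in H.$$
Then $\|\cdot\|_k\leq 8^{|k-k'|}\|\cdot\|_{k'}$.
Each $E_k$ embeds isometrically in $\ell^2(E)\oplus_2\ell^2$, and hence in $\ell^2(E)$.
On $F_n$ we have $\|x\|\leq\|x\|_k\leq(1+8^{-k}\Delta_n)\|x\|$, so that
$\Delta_n\leq(1+8^{-k}\Delta_n)\BM(E_k,H)$.
Letting $n\to\infty$, we obtain
\begin{equation}\label{far}
\BM(E_k,H)\geq 8^k.
\end{equation}

Take the partition $\{a_k\}$ of Lemma \ref{dyadic} with $N=4$.
Since $\|a_ka_{k'}\|\leq C16^{-|k-k'|}$, condition (\ref{schur}) holds with $\theta_{kk'}=8^{|k-k'|}$.
Proposition \ref{summand} with $p=2$ gives a uniformly left invertible semigroup of isometries on a space $X$,
and $X$ is isomorphic to a closed subspace of $\ell^2(E)$.

Let $\lambda=2^k$ with $k\geq 1$.
For $v\in H^*$, we have
$$2\lambda\|\ep^v_\lambda\|_{Z^*}^2=\sum_{k'}|a_{k'}(\lambda)|^2\|v\|_{E_{k'}^*}^2.$$
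Here $a_k(\lambda)=4^{-4}$, and therefore
$$|a_{k'}(\lambda)|\leq 4^4\|a_ka_{k'}\|\leq 4^4C16^{-|k-k'|}.$$
As $\|v\|_{E_{k'}^*}\leq 8^{|k-k'|}\|v\|_{E_k^*}$, the sum is comparable to $\|v\|_{E_k^*}^2$, uniformly in $k$.
Proposition \ref{summand} (2) and (\ref{restriction}) now imply
$$\sup_{k\geq 1}\BM(\cN_{2^k},E_k^*)<\infty.$$

Suppose that there is a left-inverse semigroup.
Let $\kappa$ and $M$ be as in Proposition \ref{comparison}, and fix $k_0\geq 1$ with $2^{k_0}\geq\kappa$.
Then $\BM(\cN_{2^k},\cN_{2^{k_0}})\leq(1+2^kM)^2$ for $k\geq k_0$.
Since the $E_k$ are reflexive,
$$\BM(E_k,E_{k_0})=\BM(E_k^*,E_{k_0}^*)=O(4^k).$$
But $E_{k_0}$ is isomorphic to $H$, and so this contradicts (\ref{far}).
\end{proof}

\begin{remark}
One cannot replace $\ell^2(E)$ by $E$ in Theorem \ref{criterion}.
Let $E$ be the hereditarily indecomposable space of W. T. Gowers and B. Maurey \cite{GM}.
No closed subspace $X$ of $E$ is isomorphic to a proper subspace of itself.
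Hence every left invertible operator on $X$ is invertible, and the inverses of a left invertible semigroup
form a left-inverse semigroup.
\end{remark}

\end{document}
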